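\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{overview}[theorem]{Overview}
\numberwithin{equation}{section}

\def\power#1{[\![#1]\!]}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\TT}{\widetilde{\mathrm{T}}}

\begin{document}

\title[Frobenius lifts and Hecke operators]
{Frobenius lifts and Hecke operators in Morava $E$-theories of adjacent heights}
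\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torii showed that the action of the Hecke algebra $\HH_{n+1}$ on
Morava $E$-theory $E_{n+1}$ extends to $L_{K(n)}(E_n\wedge E_{n+1})$,
and that the extended action restricts on $E_n$ to an action through
a homomorphism $\HH_{n+1}\to\HH_n$. We give a short proof.
By the Lubin--Tate theorem, a power operation of $E_{n+1}$ has exactly
one extension which lifts a power of Frobenius on $E_n$.
Such lifts are closed under composition, so the extended operations
inherit their relations from $E_{n+1}$.
\end{abstract}

\maketitle

\section{Introduction}

Transchromatic homotopy theory compares the $K(n)$-local categories for
different values of $n$. At adjacent heights, one way to do so is to
map both Morava $E$-theories to a common ring spectrum:
\[ E_n\xrightarrow{\ \inc\ }\BB_n=L_{K(n)}(E_n\wedge E_{n+1})
   \xleftarrow{\ \ch\ }E_{n+1}. \]
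This diagram was studied by Torii \cite{Torii3,Torii5}. The map $\ch$
is his generalized Chern character.

Ando \cite{Ando1} attached power operations in $E_m$ to finite subgroups
of its formal group. Their sums are the Hecke operators, and
Rezk \cite[\S14]{Rezk} showed that these make $E_m^0(X)$ a module over a
Hecke algebra $\HH_m$. This algebra has a basis $\widetilde M$ indexed
by the finite abelian $p$-groups $M$ of $p$-rank at most $m$.
In \cite{Torii} Torii compared the actions for $m=n$ and $m=n+1$.
We reprove the three main theorems of that paper.

\begin{theorem}[{\cite[Theorem~1.1]{Torii}}]\label{main1}
For every space $X$ there are natural operators $\TT_M^{\BB}$ on
$\BB_n^0(X)$ such that $\widetilde M\mapsto\TT_M^{\BB}$ is an action
of $\HH_{n+1}$ and $\ch\colon E_{n+1}^0(X)\to\BB_n^0(X)$ is
$\HH_{n+1}$-linear.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{Torii}}]\label{main2}
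For every space $X$, the group $E_n^0(X)$ has a unique
$\HH_{n+1}$-module structure for which
$\inc\colon E_n^0(X)\to\BB_n^0(X)$ is $\HH_{n+1}$-linear.
It is natural in $X$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{Torii}}]\label{main3}
The map $\omega\colon\HH_{n+1}\to\HH_n$ defined in \eqref{eq:omega} is a
surjective ring homomorphism, and the action in Theorem~\ref{main2} is
the pullback along $\omega$ of the action of $\HH_n$.
\end{theorem}

Our operators and our map $\omega$ are the same as those of \cite{Torii}
(see Remark~\ref{rem:same} and \S\ref{subsec:omega}).

The proof in \cite{Torii} develops level structures on a disconnected
$p$-divisible group over $\BB_n^0$. It decomposes their representing
rings according to the \'etale quotient, computes rings of invariants
by means of \cite{Torii6}, and builds an operation on each component.
It then proves equivariance for the stabilizer group $\mathbb{G}_{n+1}$,
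in order to apply the isomorphism
$E_n^0(X)\cong\BB_n^0(X)^{\mathbb{G}_{n+1}}$ of \cite{Torii3}.
The same technique is used in \cite{Torii8}.

We replace these steps by a unique extension property
(Proposition~\ref{prop:extension}). A ring operation on $E_{n+1}$ which
is nonzero on the coordinate modulo each maximal ideal extends to
$\BB_n$ in exactly one way that lifts a power of Frobenius on $E_n$.
The relations among the extended operations follow from uniqueness,
and the restriction to $E_n$ is found by discarding the unit factors
of a polynomial. We need no $p$-divisible groups and no stabilizer
group, and no result of \cite{Torii} enters the proofs.

Several ideas come from earlier work. The description of power
operations as deformations of Frobenius is due to Ando, Hopkins,
Strickland and Rezk \cite{Ando1,AHS,Rezk2}; Wu \cite{Wu} gives a related
description for $L_{K(n)}E_{n+1}$. We obtain the Hecke action from an
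action of a monoid, as Rezk does in \cite{Rezk} and as Torii does after
him. The formula for $\omega$, and the fact that a subgroup acts on
$E_n$ through its connected part, are Torii's.
Lemma~\ref{lem:detect} is a form of \cite[Proposition~3.7]{Ando2},
which is also used in \cite{Torii}. We derive it from Wilson's theorem
on the spaces in the $\Omega$-spectrum for $MU$.

\begin{overview}
In \S\ref{sec:E} we state the known results on Morava $E$-theory that we
use. In \S\ref{sec:B} we prove the unique extension property and deduce
Theorem~\ref{main1}. In \S\ref{sec:comparison} we restrict the operations
to $E_n$ and prove Theorems~\ref{main2} and~\ref{main3}.
\end{overview}

\begin{notation}
A prime $p$ and an integer $n\ge1$ are fixed. We write $\mathcal{CL}$ for
the category of complete Noetherian local rings of residue
characteristic $p$. For $R\in\mathcal{CL}$ the maximal ideal is $\mm_R$,
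and a bar denotes reduction modulo $\mm_R$. We write $f\sim g$ when
$f$ is a unit multiple of $g$, and $\alpha_*f$ for the result of applying
a ring homomorphism $\alpha$ to the coefficients of a power series $f$.

If $h$ is $E_m$ or $\BB_n$, then $h^0$ lies in $\mathcal{CL}$. Cofiltered
limits of finitely generated $h^0$-modules are therefore exact, and
$h^0(X)=\lim h^0(X_\lambda)$ over the finite subcomplexes $X_\lambda$ of a
CW-complex $X$ (see \cite[\S2.3]{HPS}). So natural operations, and
identities between them, extend uniquely from finite complexes to all
spaces. \emph{From now on $X$ is a finite complex.}
A \emph{ring operation} is a ring homomorphism natural in $X$. Its value
on $\CP^\infty$ means the limit of its values on the spaces $\CP^k$.
\end{notation}

\section{Power operations and Hecke operators in Morava $E$-theory}
\label{sec:E}

This section contains no new results. We fix a coordinate $x_m$, so that
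$E_m^0(\CP^\infty)=E_m^0\power{x_m}$, and let $F_m$ be the resulting
formal group law. It is a universal deformation of the Honda formal
group law of height $m$ over $\mathbb{F}_{p^m}$.

\subsection{Deformations and level structures}

Let $R\in\mathcal{CL}$ have residue field $k$. We use two facts about
formal group laws over $R$.

\begin{itemize}
\item[(F1)] (Lubin--Tate \cite{LT}.) Let $G$ be a formal group law over
$R$, let $i\colon E_m^0\to k$ be a local homomorphism, and let
$c\colon i_*F_m\to\overline G$ be an isomorphism. There is exactly one
pair consisting of a homomorphism $\alpha\colon E_m^0\to R$ lifting $i$
and an isomorphism $\vartheta\colon\alpha_*F_m\to G$ lifting $c$.
\item[(F2)] (\cite[Theorem~19]{Strickland}.) An isogeny is the quotient
by its kernel. Thus, if $q_1\colon G\to G_1$ and $q_2\colon G\to G_2$ are
homomorphisms over $R$ with nonzero reductions and $q_1\sim q_2$, then
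$q_2=e\circ q_1$ for an isomorphism $e\colon G_1\to G_2$.
\end{itemize}

Put $\Lambda^m=(\QQ_p/\ZZ_p)^m$. Let $\Delta_m$ be the monoid of
$m\times m$ matrices over $\ZZ_p$ with nonzero determinant, acting on
$\Lambda^m$ from the right, and let $\Gamma_m=\mathrm{GL}_m(\ZZ_p)$.
By the theory of elementary divisors, isomorphic finite subgroups of
$\Lambda^m$ lie in the same $\Gamma_m$-orbit.

Let $R$ be an $E_m^0$-algebra in $\mathcal{CL}$ with local structure map,
and let $r\ge1$. A \emph{level $p^r$ structure} over $R$ is a homomorphism
$\ell\colon\Lambda^m[p^r]\to(\mm_R,+_{F_m})$ such that
\begin{equation}\label{eq:level}
 [p^k]_{F_m}(x_m)\sim\prod_{a\in\Lambda^m[p^k]}(x_m-\ell(a))
 \qquad(1\le k\le r).
\end{equation}
There is a universal example $\ell$ over a ring $D_m(r)\in\mathcal{CL}$.
This ring is finite and free over $D_m(r-1)$, where $D_m(0)=E_m^0$.
The group $\Gamma_m$ acts on it through $\mathrm{GL}_m(\ZZ/p^r)$ by
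$\gamma\ell(a)=\ell(a\gamma^{-1})$, and
\begin{equation}\label{eq:invariants}
 D_m(r)^{\Gamma_m}=E_m^0
\end{equation}
(see \cite[\S4]{Drinfeld} and \cite{Strickland}).
We put $D_m=\bigcup_rD_m(r)$.

\subsection{Power operations}

The $E_\infty$-structure of $E_m$ \cite{GH} gives, for each subgroup
$A\le\Lambda^m[p^r]$, a ring operation
\[ \Phi_A\colon E_m^0(X)\longrightarrow D_m(r)\otimes_{E_m^0}E_m^0(X), \]
compatibly with increasing $r$ \cite{Ando1,AHS}. It is the power
operation $E_m^0(X)\to E_m^0(BA^*)\otimes_{E_m^0}E_m^0(X)$ of the dual
group $A^*$, followed by the local homomorphism $E_m^0(BA^*)\to D_m(r)$
which classifies $\ell|_A$. The operation $\Phi_0$ is $y\mapsto1\otimes y$.
These operations have the following properties.

\begin{itemize}
\item[(P1)] $\Phi_A(x_m)\sim\prod_{a\in A}(x_m-\ell(a))$ in
$D_m(r)\power{x_m}$ \cite[Proposition~3.21]{AHS}.
\item[(P2)] $\Phi_A(y)\equiv y^{|A|}$ modulo the maximal ideal of
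$D_m(r)$. This holds because the power operation restricts to the
$|A|$th power at the base point of $BA^*$.
\item[(P3)] There are natural ring endomorphisms $\psi_g$ of
$D_m\otimes_{E_m^0}E_m^0(X)$, for $g\in\Delta_m$, with
$\psi_g\psi_h=\psi_{gh}$ and $\psi_g(1\otimes y)=\Phi_{\ker g}(y)$.
On the factor $D_m$ the group $\Gamma_m$ acts as above
\cite[\S14, Lemma~14.4]{Rezk}.
\end{itemize}

\subsection{Hecke operators}\label{subsec:hecke}

The map $g\mapsto\ker g$ identifies $\Delta_m/\Gamma_m$ with the set
$\Sub_m$ of finite subgroups of $\Lambda^m$. The Hecke algebra is
$\HH_m=\mathrm{End}_{\ZZ[\Delta_m]}(\ZZ[\Sub_m])$. It is commutative
\cite[Chapter~3]{Shimura}, and it has the $\ZZ$-basis
\[ \widetilde M\colon[A]\longmapsto
   \sum_{A'\supset A,\ A'/A\cong M}[A'], \]
where $M$ runs over the isomorphism classes of finite abelian
$p$-groups of $p$-rank at most $m$. For any $\ZZ[\Delta_m]$-module $W$,
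the algebra $\HH_m$ acts on
$W^{\Gamma_m}=\mathrm{Hom}_{\ZZ[\Delta_m]}(\ZZ[\Sub_m],W)$ by
precomposition. Explicitly, $\widetilde M$ acts as $\sum g$, summed over
the cosets $g\Gamma_m$ with $\ker g\cong M$. For the module in (P3), this
action preserves $E_m^0(X)$ \cite[Proposition~14.3]{Rezk}. The resulting
Hecke operators $\TT_M$ on $E_m^0(X)$ are characterized by
\begin{equation}\label{eq:hecke}
 1\otimes\TT_M(y)=\sum_{A\le\Lambda^m,\ A\cong M}\Phi_A(y).
\end{equation}

\section{Frobenius lifts and Hecke operators in $\BB_n$-theory}
\label{sec:B}

In this section we extend the action (P3) from $E_{n+1}$ to $\BB_n$ and
deduce Theorem~\ref{main1}. We write $B=\BB_n^0$, $x=x_n$ and $z=x_{n+1}$,
and we often omit the maps $\inc$ and $\ch$.

\subsection{The coefficient ring}

Write $E_{n+1}^0=W(\mathbb{F}_{p^{n+1}})\power{u_1,\dots,u_n}$ and
$I_n=(p,u_1,\dots,u_{n-1})$. The spectrum $\BB_n$ is even periodic, and
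$B$ is a complete regular local ring of dimension $n$. Its maximal ideal
is generated by $I_n$, and also by the maximal ideal of $E_n^0$, and
$u_n$ is a unit in $B$ (\cite[\S4]{Torii3} and \cite{Torii5}).
Thus $E_n^0\to B$ and $(E_{n+1}^0)_{I_n}\to B$ carry regular systems of
parameters to regular systems of parameters, so they are flat
\cite[Theorem~23.1]{Matsumura}. It follows that
\begin{equation}\label{eq:basechange}
 B\otimes_{E_n^0}E_n^0(X)\cong\BB_n^0(X)\cong
 B\otimes_{E_{n+1}^0}E_{n+1}^0(X).
\end{equation}
Since $E_n^0\to B$ is faithfully flat, $\inc$ is injective on $E_n^0(X)$.

In $\BB_n^0(\CP^\infty)=B\power{x}$ we have $z=\theta(x)$ for an
isomorphism $\theta\colon F_n\to F_{n+1}$ over $B$. By the theorems of
Quillen and Landweber, $\pi_0(E_n\wedge E_{n+1})$ is flat over $E_n^0$
and carries the universal isomorphism from $F_n$ to $F_{n+1}$. The ring
$B$ is its completion at the maximal ideal of $E_n^0$
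(apply \cite[Proposition~7.10]{HS}). This gives the following
universal property.

\begin{itemize}
\item[(U)] For $R\in\mathcal{CL}$, the assignment
$\xi\mapsto(\xi\circ\inc,\ \xi\circ\ch,\ \xi_*\theta)$ is a bijection from
the local homomorphisms $B\to R$ to the triples
$(\alpha,\beta,\vartheta)$ in which $\alpha\colon E_n^0\to R$ is a local
homomorphism, $\beta\colon E_{n+1}^0\to R$ is any ring homomorphism, and
$\vartheta\colon\alpha_*F_n\to\beta_*F_{n+1}$ is an isomorphism.
\end{itemize}

\subsection{Frobenius lifts}

Let $R$ be a finite free $B$-algebra. It is a finite product of rings in
$\mathcal{CL}$, each finite and free over $B$. We put
\[ R(X)=R\otimes_B\BB_n^0(X), \]
so that $R(\CP^\infty)=R\power{x}$.

\begin{definition}
A ring operation $\xi$ from $E_n^0(X)$ or $\BB_n^0(X)$ to $R(X)$ is a
\emph{Frobenius lift} if, for each maximal ideal $\nn$ of $R$, there is
a power $d\ge1$ of $p$ such that
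\[ \xi(y)\equiv y^d\pmod{\nn\power{x}}
   \qquad\text{for all }y\in E_n^0\power{x}. \]
\end{definition}

It is enough to check this for $y\in E_n^0$ and for $y=x$. A Frobenius
lift defined on $\BB_n^0(X)$ carries $\mm_B$ into every maximal ideal of
$R$, because $\mm_B$ is generated by the maximal ideal of $E_n^0$.

\begin{proposition}\label{prop:extension}
Let $\beta\colon E_{n+1}^0(X)\to R(X)$ be a ring operation such that
$\beta(z)\in R\power{x}$ is nonzero modulo each maximal ideal of $R$.
Then there is exactly one Frobenius lift $\xi\colon\BB_n^0(X)\to R(X)$
with $\xi\circ\ch=\beta$.
\end{proposition}

\begin{proof}
We may assume that $R$ is local, with residue field $k$. Put
$G=\beta_*F_{n+1}$ and $f(x)=\beta(z)$. By naturality for the
multiplication of $\CP^\infty$, the series $f$ is a homomorphism
$F_n\to G$ over $R$. Its reduction is nonzero, so it has a unique
factorization
\[ \overline f(x)=c(x^d),\qquad d\text{ a power of }p,\quad c'(0)\ne0. \]
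Here $c$ is an isomorphism $i_*F_n\to\overline G$, where
$i\colon E_n^0\to k$ is given by $i(w)=\overline w^{\,d}$.

By \eqref{eq:basechange}, a ring operation $\xi$ extending $\beta$ is the
same as a ring homomorphism $B\to R$ extending $\beta$ on coefficients.
For a Frobenius lift this homomorphism is local. By (U), the local ones
correspond to pairs $(\alpha,\vartheta)$, with $\alpha\colon E_n^0\to R$
local and $\vartheta\colon\alpha_*F_n\to G$ an isomorphism. Applying $\xi$
to $z=\theta(x)$ gives $f(x)=\vartheta(\xi(x))$. By the uniqueness of the
factorization of $\overline f$, the operation $\xi$ is a Frobenius lift
if and only if $\overline\alpha=i$ and $\overline\vartheta=c$.
By (F1), exactly one pair satisfies these conditions.
\end{proof}

\subsection{The action of $\Delta_{n+1}$}

Put $R_r=D_{n+1}(r)\otimes_{E_{n+1}^0}B$. This is a finite free
$B$-algebra, and
\[ W(X):=D_{n+1}\otimes_{E_{n+1}^0}\BB_n^0(X) \]
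is the increasing union of the rings $R_r(X)$. It contains
$\BB_n^0(X)=R_0(X)$.

Let $A\le\Lambda^{n+1}[p^r]$. By (P1), $\Phi_A(z)$ is a unit multiple of
a monic polynomial in $z$, so it is nonzero modulo each maximal ideal of
$R_r$. Proposition~\ref{prop:extension} gives a unique Frobenius lift
\[ \Phi_A^{\BB}\colon\BB_n^0(X)\longrightarrow R_r(X)
   \qquad\text{with}\qquad
   \Phi_A^{\BB}\circ\ch=(1\otimes\ch)\circ\Phi_A. \]
By uniqueness, it is compatible with increasing $r$, and $\Phi_0^{\BB}$
is the inclusion. For $g\in\Delta_{n+1}$ we define a natural ring
endomorphism of $W(X)$ by
\[ \psi_g^{\BB}(u\otimes y)=\psi_g(u)\,\Phi_{\ker g}^{\BB}(y)
   \qquad(u\in D_{n+1},\ y\in\BB_n^0(X)). \]
It is well defined because $\psi_g$ and $\Phi_{\ker g}^{\BB}$ agree on
$E_{n+1}^0$. By construction
$\psi_g^{\BB}\circ(1\otimes\ch)=(1\otimes\ch)\circ\psi_g$, and
$\Gamma_{n+1}$ acts on the factor $D_{n+1}$ only.

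\begin{proposition}\label{prop:monoid}
We have $\psi_g^{\BB}\psi_h^{\BB}=\psi_{gh}^{\BB}$ for all
$g,h\in\Delta_{n+1}$.
\end{proposition}

\begin{proof}
The two sides agree on $D_{n+1}$ by (P3), so we must show that
$\psi_g^{\BB}\Phi_{\ker h}^{\BB}=\Phi_{\ker gh}^{\BB}$. Choose $r$ with
$p^r\ker h=0$. Since $D_{n+1}(r)$ is finite over $E_{n+1}^0$, there is an
$s$ with $p^s\ker gh=0$ such that $\psi_g^{\BB}$ maps $R_r(X)$ into
$R_s(X)$ for all $X$. Both operations take values in $R_s(X)$, and by
(P3) they agree after composition with $\ch$. By
Proposition~\ref{prop:extension}, it suffices to show that
$\psi_g^{\BB}\Phi_{\ker h}^{\BB}$ is a Frobenius lift.

Let $\nn'$ be a maximal ideal of $R_s$. Its preimage $\nn\subset R_r$
under $\psi_g^{\BB}$ is a prime containing $\mm_B$, so it is maximal.
Let $d$ be the exponent of $\Phi_{\ker h}^{\BB}$ at $\nn$, and let $d'$ be
the exponent of $\Phi_{\ker g}^{\BB}$ at $\nn'$. For $y\in E_n^0\power{x}$
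we have
\[ \psi_g^{\BB}\Phi_{\ker h}^{\BB}(y)\equiv\psi_g^{\BB}(y^d)
   =\Phi_{\ker g}^{\BB}(y)^d\equiv y^{dd'}\pmod{\nn'\power{x}}.
   \qedhere \]
\end{proof}

\subsection{Hecke operators in $\BB_n$-theory}

We now have an action of $\HH_{n+1}$ on $W(X)^{\Gamma_{n+1}}$. To see that
it preserves $\BB_n^0(X)$ even in the presence of torsion, we use the
following standard lemma.

\begin{lemma}\label{lem:even}
Let $h$ be $E_n$ or $\BB_n$. Every $y\in h^0(X)$ is pulled back from a
finite complex having only even-dimensional cells.
\end{lemma}

\begin{proof}
By Landweber exactness, $y$ is a finite sum $\sum c_iy_i$ with
$c_i\in h^{-2k_i}$ and $y_i\in MU^{2k_i}(X)$. Wilson's theorem
\cite{Wilson} states that each space $\Omega^\infty\Sigma^{2k}MU$ has
torsion-free integral homology concentrated in even degrees. Its
components are simply connected and of finite type, so it has a CW-model
with only even cells. The map
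$(y_i)\colon X\to\prod_i\Omega^\infty\Sigma^{2k_i}MU$ factors through a
finite subcomplex of the product of these models.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Proposition~\ref{prop:monoid} and \S\ref{subsec:hecke}, the algebra
$\HH_{n+1}$ acts naturally on $W(X)^{\Gamma_{n+1}}$, which contains
$\BB_n^0(X)$. If $X$ has only even cells, then $\BB_n^0(X)$ is free over
$B$, and hence flat over $E_{n+1}^0$. Flat base change commutes with
invariants of a finite group, so \eqref{eq:invariants} gives
$W(X)^{\Gamma_{n+1}}=\BB_n^0(X)$ in this case. By Lemma~\ref{lem:even} and
naturality, $\BB_n^0(X)$ is an $\HH_{n+1}$-submodule for every $X$.
The element $\widetilde M$ acts on it by the operator $\TT_M^{\BB}$
characterized by
\begin{equation}\label{eq:heckeB}
 1\otimes\TT_M^{\BB}(y)=\sum_{A\le\Lambda^{n+1},\ A\cong M}\Phi_A^{\BB}(y).
\end{equation}
Comparing \eqref{eq:hecke} with \eqref{eq:heckeB}, we see that $\ch$ is
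$\HH_{n+1}$-linear.
\end{proof}

The next two remarks are not needed for the proofs.

\begin{remark}\label{rem:same}
Each component of the operation in \cite[\S3.6]{Torii} is constructed so
as to extend $\Phi_A$ along $\ch$, and so as to restrict along $\inc$,
on $E_n^0\power{x}$, to a power operation of $E_n$. By (P2) it is a
Frobenius lift. So that operation equals $\Phi_A^{\BB}$ by
Proposition~\ref{prop:extension}, and \eqref{eq:heckeB} defines the same
Hecke operators as in \cite{Torii}.
\end{remark}

\begin{remark}
Equivariance for the stabilizer group also follows from uniqueness.
An element $\sigma\in\mathbb{G}_{n+1}$ acts on $E_{n+1}$ by an
$E_\infty$-map and on $D_{n+1}(r)$ by transport of level structures, so it
commutes with $\Phi_A$. Its action on $\BB_n$ fixes $\inc$. Hence
$\sigma\Phi_A^{\BB}\sigma^{-1}$ is a Frobenius lift extending $\Phi_A$,
and so it equals $\Phi_A^{\BB}$. Therefore $\sigma$ commutes with
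$\TT_M^{\BB}$.
\end{remark}

\section{Comparison of the two Hecke actions}\label{sec:comparison}

We regard $\Lambda^n$ as the subgroup of $\Lambda^{n+1}$ given by the
first $n$ coordinates. In this section we show that both $\omega$ and
restriction along $\inc$ are described by $A\mapsto A\cap\Lambda^n$.

\subsection{The homomorphism $\omega$}\label{subsec:omega}

For a finite subgroup $N\le\Lambda^n$, let $a_n(M,N)$ be the number of
subgroups $A\le\Lambda^{n+1}$ with $A\cong M$ and $A\cap\Lambda^n=N$.
Automorphisms of $\Lambda^n$ extend to $\Lambda^{n+1}$, so this number
depends only on the isomorphism class $[N]$. As in \cite[\S4]{Torii}, we
define an additive map $\omega\colon\HH_{n+1}\to\HH_n$ by
\begin{equation}\label{eq:omega}
 \omega(\widetilde M)=\sum_{[N]}a_n(M,N)\,\widetilde N.
\end{equation}

\begin{proposition}\label{prop:omega}
The map $\omega$ is a surjective ring homomorphism.
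\end{proposition}

\begin{proof}
Let $\rho\colon\ZZ[\Sub_{n+1}]\to\ZZ[\Sub_n]$ be the surjection
$[A]\mapsto[A\cap\Lambda^n]$. We claim that
$\rho\circ\widetilde M=\omega(\widetilde M)\circ\rho$. Fix
$A\in\Sub_{n+1}$ and put $N=A\cap\Lambda^n$. The subgroup $\Lambda^n/N$ of
$\Lambda^{n+1}/A$ is divisible, hence a direct summand. So the pair
$(\Lambda^{n+1}/A,\Lambda^n/N)$ is isomorphic to
$(\Lambda^{n+1},\Lambda^n)$. For $A'\supset A$, the group $A'/A$ meets
$\Lambda^n/N$ in $(A'\cap\Lambda^n)/N$. Therefore each $N'\supset N$ occurs
in $\rho\widetilde M[A]$ with multiplicity $a_n(M,N'/N)$. This is also its
multiplicity in $\omega(\widetilde M)[N]$, which proves the claim.

Since $\rho$ is surjective, the claim shows that $\omega$ is a ring
homomorphism. If $M$ has $p$-rank at most $n$, then $\omega(\widetilde M)$
is $\widetilde M$ plus terms indexed by groups of smaller order.
Surjectivity follows by induction on the order.
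\end{proof}

\subsection{Frobenius lifts on $E_n$}

Let $R$ be a local finite free $B$-algebra. We show that a Frobenius lift
$E_n^0(X)\to R(X)$ is determined by the kernel of its isogeny.

\begin{lemma}\label{lem:detect}
Two ring operations $E_n^0(X)\to R(X)$ which agree for $X=S^2$ are equal.
\end{lemma}

\begin{proof}
Let $\delta$ be their difference. It is additive, and it vanishes on a
point and on the products $(S^2)^k$. Hence it vanishes on all spheres:
the map $R(S^{2k})\to R((S^2)^k)$ is injective, and on an odd sphere every
class comes from a point. By Lemma~\ref{lem:even}, it suffices to show
that $\delta=0$ on complexes with even cells, where $R(X)$ is
torsion-free. So it suffices to show that the composite $\delta'$ of
$\delta$ with the Chern--Dold character
$R(X)\to R(X)\otimes\QQ\cong H^{\mathrm{ev}}(X;R\otimes\QQ)$ is zero.

Let $Z$ be the base component of $\Omega^\infty E_n$. The values of
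$\delta'$ on the finite subcomplexes of $Z$ define a linear map
$\lambda\colon H_*(Z;\QQ)\to R\otimes\QQ$ such that
$\langle\delta'(y),v\rangle=\lambda(y_*v)$ for all $y\colon X\to Z$ and
$v\in H_*(X;\QQ)$. This map kills $1$ and the spherical classes. Since
$\delta'$ is additive, it also kills Pontryagin products of two classes
of positive degree. These elements span $H_*(Z;\QQ)$
\cite[Appendix]{MM}, so $\lambda=0$. On a connected $X$, every class is
the sum of a constant and a map to $Z$. Hence $\delta'=0$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $\xi_1,\xi_2\colon E_n^0(X)\to R(X)$ are Frobenius lifts and
$\xi_1(x)\sim\xi_2(x)$, then $\xi_1=\xi_2$.
\end{lemma}

\begin{proof}
The two lifts have the same exponent $d$, so
$\overline\xi_1=\overline\xi_2$ on $E_n^0$. The series $\xi_i(x)$ is a
homomorphism $F_n\to(\xi_i)_*F_n$. By (F2) we have $\xi_2(x)=e(\xi_1(x))$
for an isomorphism $e\colon(\xi_1)_*F_n\to(\xi_2)_*F_n$. Reducing gives
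$\overline e(x^d)=x^d$, so $\overline e$ is the identity. The uniqueness in
(F1), applied to the pairs $(\xi_1,e)$ and $(\xi_2,\mathrm{id})$, shows that
$\xi_1=\xi_2$ on $E_n^0$ and that $e$ is the identity. So the operations
agree on $\CP^1=S^2$, and Lemma~\ref{lem:detect} applies.
\end{proof}

\subsection{Restriction to $E_n$}

\begin{proposition}\label{prop:restrict}
For each $r\ge1$ there are a local factor $\pr\colon R_r\to R$ and an
$E_n^0$-algebra homomorphism $j\colon D_n(r)\to R$ such that
\[ \pr\circ\Phi_A^{\BB}\circ\inc=(j\otimes\inc)\circ\Phi_{A\cap\Lambda^n} \]
for all $A\le\Lambda^{n+1}[p^r]$.
\end{proposition}

\begin{proof}
Let $R$ be any local factor of $R_r$. Let $t_a\in R$ be the image of
$\ell(a)\in D_{n+1}(r)$, and put
\[ V=\{a\in\Lambda^{n+1}[p^r]\mid t_a\in\mm_R\}. \]
In $D_{n+1}(r)\power{z,z'}$, the series $F_{n+1}(z,z')-\ell(a+b)$ lies in
the ideal $(z-\ell(a),z'-\ell(b))$. For $a,b\in V$ we may map this relation
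to $R\power{z,z'}$ and evaluate at $(t_a,t_b)$, which gives
$t_{a+b}=F_{n+1}(t_a,t_b)$. Thus $V$ is a subgroup, and
$s_a=\theta^{-1}(t_a)$ defines a homomorphism
$s\colon V\to(\mm_R,+_{F_n})$.

In $R\power{x}$, the element $z-t_a$ is a unit if $a\notin V$, and
$z-t_a\sim x-s_a$ if $a\in V$. Hence, for every $A\le\Lambda^{n+1}[p^r]$,
\begin{equation}\label{eq:units}
 \prod_{a\in A}(z-t_a)\sim\prod_{a\in A\cap V}(x-s_a).
\end{equation}
Taking $A=\Lambda^{n+1}[p^k]$ and using \eqref{eq:level}, we obtain
\[ [p^k]_{F_n}(x)\sim[p^k]_{F_{n+1}}(z)\sim\prod_{a\in V[p^k]}(x-s_a)
   \qquad(1\le k\le r). \]
Reduction modulo $\mm_R$ gives $|V[p^k]|=p^{nk}$, so
$V\cong(\ZZ/p^r)^n$. After moving the factor $R$ by an element of
$\Gamma_{n+1}$, we may assume that $V=\Lambda^n[p^r]$. The last display then
says that $s$ is a level $p^r$ structure on $F_n$. Let
$j\colon D_n(r)\to R$ be the local homomorphism which classifies it.

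Both sides of the asserted equation are Frobenius lifts, the left side
by construction and the right side by (P2). Since $x\sim z$, property
(P1) shows that they send $x$ to unit multiples of the left and right
sides of \eqref{eq:units}, respectively. They are equal by
Lemma~\ref{lem:rigid}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main2} and~\ref{main3}]
Given $M$, choose $r\ge1$ with $p^rM=0$, and let $y\in E_n^0(X)$. Sum the
equation of Proposition~\ref{prop:restrict} over all $A\cong M$. By
\eqref{eq:heckeB}, \eqref{eq:hecke} and \eqref{eq:omega}, we obtain
\[ 1\otimes\TT_M^{\BB}(\inc(y))
   =\sum_{A\cong M}(j\otimes\inc)\,\Phi_{A\cap\Lambda^n}(y)
   =1\otimes\inc\bigl(\omega(\widetilde M)\,y\bigr) \]
in $R(X)$. Since $R$ is a nonzero free $B$-module, it follows that
\[ \TT_M^{\BB}\circ\inc=\inc\circ\omega(\widetilde M). \]
By Proposition~\ref{prop:omega}, the algebra $\HH_{n+1}$ acts naturally on
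$E_n^0(X)$ through $\omega$, and this equation says that $\inc$ is linear
for that action. No other action has this property, because $\inc$ is
injective. The equation and the injectivity pass to inverse limits, so
both theorems hold for all spaces.
\end{proof}

\end{document}
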